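# A short proof of the optimal Littlewood–Paley–Stein bounds for symmetric semigroups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lai, Li and Li proved that the Hilbert-valued Littlewood–Paley functions $G_q$, $2\le q\le\infty$, of a symmetric submarkovian semigroup have $L^p$ norm $O(\max\{p',\sqrt p\})$. We give a short proof of their theorem with the same explicit constants. Both orders follow from one weighted inequality, proved by differentiating $h^{p-2}|g|^2$ twice and applying Cauchy–Schwarz.

## 1. Introduction

Let $(\Omega,\mu)$ be $\sigma$-finite and let $T_t=e^{-tA}$ be a symmetric submarkovian semigroup. Thus $A\ge0$ is selfadjoint on $L^2(\Omega)$, each $T_t$ preserves positivity, and $T_t1\le1$. Let $F$ be the projection onto the fixed points of the semigroup, and let $\mathcal H$ be a real or complex Hilbert space with norm $|\cdot|$. For $f\in L^p(\Omega;\mathcal H)$ put
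$$
G_qf(x)=\big\|\,tAT_tf(x)\,\big\|_{L^q((0,\infty),\,dt/t;\,\mathcal H)},\qquad p'=\frac p{p-1}.
$$

**Theorem 1** (Lai–Li–Li [1, Theorem 1.1]). *For $1<p<\infty$ and $2\le q\le\infty$ we have $\|G_qf\|_p\le L_{p,q}\|f-Ff\|_p$, where*
$$
L_{p,q}=\begin{cases}\frac12\big(2^{11/2-6/q}\,p'\big)^{2-p},&1<p\le2,\\[3pt]
\frac12\big(2^{17/2-3/q}\sqrt p\,\big)^{2-p'},&2\le p<\infty.\end{cases}
$$

### Previous results

Stein [2] proved that $G_2$ is bounded on $L^p$ for symmetric Markov semigroups. Xu [3, 4] studied the growth of the constants and asked for the optimal dimension-free order. Lai, Li and Li [1] proved Theorem 1 and showed that its order is sharp.

Their proof, the only one I know, uses two separate methods.

- For small $p$, it perturbs the rates of a jump process and differentiates the path likelihood twice. It then converts entropy estimates into $L^p$ estimates by integrating over shifts.
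- For large $p$, it uses the optimal sector of complex-time contractivity, randomly rotated times and phases, and a limit in $L^R$ as $R\to\infty$. Gaussian integration, an exponential estimate and real interpolation follow.

Both methods treat scalar functions. A further randomization argument gives the Hilbert-valued case.

### What is new

We replace both methods by Proposition 3, an elementary weighted inequality for $tAT_t$. For small $p$, applying it once bounds $G_2$ and applying it twice bounds $G_\infty$. For large $p$, we apply it to the dual test functions. It holds directly for Hilbert-valued functions.

The proof needs no stochastic calculus, sharp sector, randomization or exponential integrability. It also does not need the standard Borel and measurable kernel hypotheses of [1]. Section 7 adds a short proof of sharpness.

Several supporting ideas are borrowed, and are reproved below.

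- The weight $h^{p-2}$ goes back to Stein [2]. For heat-flow monotonicity of convex functionals of symmetric semigroups, see Carbonaro and Dragičević [5].
- From [1] we take the plan of bounding two time derivatives by decrements of a convex functional when $p$ is small. We also take the doubling trick in Section 2, the passage from dyadic to continuous time, and the interpolation exponents.
- Section 5 uses Rota's martingale [6], the differences $T_t-T_{3t}$ of Hytönen and Naor [7] (see also [8]), and a summation by parts familiar from martingale $H^1$–BMO duality [9].

Besides the spectral theorem and Doob's maximal inequality, we quote two standard facts.

**(A)** For $1<p<\infty$, the operators $tAT_t$, $t>0$, are uniformly bounded on $L^p(\Omega;\mathcal H)$. This is Stein's analyticity theorem [2, Chapter III] with the Marcinkiewicz–Zygmund extension. It serves only to define $G_q$ and to justify a density argument.

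**(B)** (Riesz–Thorin, [10, Theorem 2.2.1].) Let $\mathcal X,\mathcal Y$ be complex Banach spaces. If a linear map has norm $N_i$ from $L^{r_i}(\Omega;\mathcal X)$ to $L^{r_i}(\Omega;\mathcal Y)$ for $i=0,1$, then it has norm at most $N_0^{1-\theta}N_1^\theta$ at the exponent $r$ given by $1/r=(1-\theta)/r_0+\theta/r_1$, $0<\theta<1$.

## 2. Reduction to finite graphs

Since $G_qf=G_q(f-Ff)$, it suffices to prove $\|G_qf\|_p\le L_{p,q}\|f\|_p$.

A *graph model* consists of a finite set $\Omega$, a probability measure $\mu$ charging every point, and a generator
$$
Af(x)=\frac1{\mu(x)}\sum_y c_{xy}\big(f(x)-f(y)\big),\qquad c_{xy}=c_{yx}\ge0. \tag{1}
$$

**Lemma 2.** *Fix $p,q,\mathcal H$. If $\|G_qf\|_p\le L\|f\|_p$ holds in every graph model, then it holds for every symmetric submarkovian semigroup.*

*Proof.* The normalization of $\mu$ is irrelevant, since $\mu$ and $c$ can be rescaled together. We may also add to (1) a killing term $\kappa_xf(x)/\mu(x)$ with $\kappa_x\ge0$. Indeed, take two copies of the graph and join the two copies of each $x$ by an edge of weight $\kappa_x/2$. The resulting generator has no killing and maps $(f,-f)$ to $(Af,-Af)$.

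Now consider a general semigroup. By Fatou's lemma along an almost everywhere convergent subsequence, the mixed norm of $L^p(\Omega;L^q(dt/t))$ is lower semicontinuous under convergence in any $L^r(\mu\otimes e^{-t}dt)$. This includes $q=\infty$.

Let $f\in L^2\cap L^p$ and $B=(I-T_\varepsilon)/\varepsilon$. Take finitely many disjoint sets $S_x$ of finite positive measure. Let $E$ average over each $S_x$ and vanish off their union. On the range of $E$, the operator $EBE$ is a graph generator with killing, where
$$
\mu(x)=\mu(S_x),\qquad c_{xy}=\frac1\varepsilon\int_{S_x}T_\varepsilon1_{S_y}\,d\mu,\qquad \kappa_x=\frac{\mu(S_x)}\varepsilon-\sum_yc_{xy}\ge0 .
$$

Simple functions are dense, so we can choose such projections $E_n$ with $E_nB^mf\to B^mf$ in $L^2$ for every $m\ge0$. Put $B_n=E_nBE_n$. By induction on $m$ we get $B_n^mE_nf\to B^mf$, and $\|B_n\|\le1/\varepsilon$. Hence, for each $t$, the exponential series and the spectral theorem give the $L^2$ limits
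$$
tB_ne^{-tB_n}E_nf\ \xrightarrow[n\to\infty]{}\ tBe^{-tB}f\ \xrightarrow[\varepsilon\to0]{}\ tAT_tf .
$$
All these functions have $L^2$ norm at most $\|f\|_2$, so the limits also hold in $L^2(\mu\otimes e^{-t}dt)$. Since $\|E_nf\|_p\le\|f\|_p$, lower semicontinuity gives $\|G_qf\|_p\le L\|f\|_p$. Density, (A) and lower semicontinuity extend this to all $f\in L^p$. ∎

**From here through Section 6 we work in a graph model.** We regard $\mathcal H$ as a real Hilbert space. Our data take finitely many values, so all differentiations are finite-dimensional. We write $g_t=T_tg$, and likewise $f_t,h_t,k_t$. We also set
$$
g^*=\sup_{t\ge0}|g_t|,\qquad w(t)=tAf_t,\qquad z(t)=t^2A^2f_t .
$$
Since $Af_s\to0$ as $s\to\infty$,
$$
w(t)=\int_t^\infty z(s)\,\frac{t\,ds}{s^2}. \tag{2}
$$

Let $(X_t)$ be the stationary Markov chain with semigroup $(T_t)$, and let $\mathcal F_t=\sigma(X_s:s\ge t)$. Reversibility and the Markov property give
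$$
\mathbb E[g(X_0)\mid\mathcal F_t]=g_t(X_t),\qquad \mathbb E[g(X_{s+t})\mid X_s]=g_t(X_s). \tag{3}
$$
So $g_t(X_t)$ is a reverse martingale and $g_{2t}(X_0)=\mathbb E[g_t(X_t)\mid X_0]$. Doob's inequality, applied to finite sets of times, yields
$$
\|g^*\|_r\le r'\|g\|_r,\qquad 1<r<\infty. \tag{4}
$$

## 3. The weighted inequality

Fix $1<p<2$ and put $\alpha=2-p\in(0,1)$. Note that $\alpha/p+2/p'=1$. For $h>0$ and $\mathcal H$-valued $g$, define
$$
\Psi(h,g)=h^{-\alpha}|g|^2,\qquad \Phi(h,g)=\int\big[\,2\Psi(h,g)+(p'-2)h^p\,\big]\,d\mu .
$$

**Proposition 3.** *If $0<h\le k$ and $\Psi(h,g)\le k^p$ on $\Omega$, then for every $t>0$*
$$
\int\Psi(k_t,\,tAg_t)\,d\mu\le\frac58\big[\Phi(h,g)-\Phi(h_t,g_t)\big].
$$

*Proof.* To have an exact chain rule, we replace each ordered pair $(x,y)$ by a segment $\theta\in[0,1]$ carrying the measure $\frac12c_{xy}\,d\theta$. Call the total measure $\nu$, and write $\nabla=\partial_\theta$. Functions on $\Omega$ are extended affinely to the segments. Nonlinear expressions such as $\Psi(h,g)$ are formed *after* this extension.

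If $u$ is affine and $\phi$ is smooth on each segment, then (1) gives
$$
\int\langle Au,\phi\rangle\,d\mu=\frac12\sum_{x,y}c_{xy}\langle u(y)-u(x),\,\phi(y)-\phi(x)\rangle=\int\langle\nabla u,\nabla\phi\rangle\,d\nu. \tag{5}
$$
Let $U_s=T_sU$ be vector-valued, and let $\beta$ be a smooth real function on an open convex set containing the values of $U$. Taking $u=U_s$ and $\phi=(\operatorname{grad}\beta)(U_s)$ in (5), we get
$$
-\frac d{ds}\int\beta(U_s)\,d\mu=\int\nabla^2[\beta(U_s)]\,d\nu. \tag{6}
$$
For affine $h>0$ and $g$, direct differentiation gives $\nabla^2(h^p)=p(p-1)h^{-\alpha}|\nabla h|^2$ and
$$
\nabla^2\Psi(h,g)=h^{-\alpha}\left[\,2\Big|\nabla g-\alpha\frac{\nabla h}h\,g\Big|^2+\alpha(1-\alpha)\frac{|g|^2}{h^2}|\nabla h|^2\right]. \tag{7}
$$
In particular $\Psi$ is convex, and both $\int\Psi(h_s,g_s)\,d\mu$ and $\Phi(h_s,g_s)$ are nonincreasing in $s$.

We compare both sides of the proposition with the weighted energy
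$$
D(s)=\int k_s^{-\alpha}|\nabla g_s|^2\,d\nu .
$$

*Step 1: the left side.* Let $v_s=Ag_s=T_s(Ag)$ and $J(s)=\int\Psi(k_s,v_s)\,d\mu$. By (5),
$$
J(s)=\int\langle Ag_s,\,k_s^{-\alpha}v_s\rangle\,d\mu=\int k_s^{-\alpha}\Big\langle\nabla g_s,\ \nabla v_s-\alpha\frac{\nabla k_s}{k_s}v_s\Big\rangle\,d\nu .
$$
Apply Cauchy–Schwarz, and then (6) and (7) for the pair $(k_s,v_s)$. This gives $J^2\le D\cdot(-J'/2)$. By the arithmetic–geometric mean inequality, $2sJ\le D/2-s^2J'$, which says $(s^2J)'\le D/2$. Hence
$$
\int\Psi(k_t,tAg_t)\,d\mu=t^2J(t)\le\frac12\int_0^tD(s)\,ds. \tag{8}
$$

*Step 2: the right side.* The hypotheses read $0<h\le k$ and $|g|\le h^{1-p/2}k^{p/2}$. They define a convex set of triples, because a weighted geometric mean is concave. They therefore hold for $(h_s,k_s,g_s)$, both on $\Omega$ and on the segments.

Drop the subscript $s$ and put $\rho=|g|/h$, so that $\rho^2\le(k/h)^p$. Write $\rho^2=\rho^{2\alpha/p}\rho^{4/p'}$. Young's inequality and $1/p'\le p-1=1-\alpha$ give
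$$
(h/k)^\alpha\rho^2\le\rho^{4/p'}\le\frac{2\rho^2+p'-2}{p'}\le(1-\alpha)(2\rho^2+p'-2).
$$
Put $b=|\nabla g-\alpha g\nabla h/h|$. Then
$$
|\nabla g|^2\le(b+\alpha\rho|\nabla h|)^2\le\tfrac54\big(4b^2+\alpha^2\rho^2|\nabla h|^2\big).
$$
Combining these two estimates with $k\ge h$, we obtain
$$
\begin{aligned}
\tfrac45\,k^{-\alpha}|\nabla g|^2&\le h^{-\alpha}\big[\,4b^2+\alpha^2(1-\alpha)(2\rho^2+p'-2)|\nabla h|^2\,\big]\\
&\le\nabla^2\big[\,2\Psi(h,g)+(p'-2)h^p\,\big].
\end{aligned}
$$
The last line uses (7) and $\alpha^2(1-\alpha)\le\alpha(1-\alpha)\le p(p-1)$. By (6), it follows that $D(s)\le-\frac54\frac d{ds}\Phi(h_s,g_s)$. Insert this into (8). ∎

When $g$ is not dominated by $h$, we enlarge the weight just enough to apply the proposition.

**Corollary 4.** *Let $h>0$, let $g$ be arbitrary, and let $t>0$. Put $a=\int\Psi(h,g)\,d\mu$ and $\delta=\|h\|_p^p-\|h_t\|_p^p$. Then $K=T_t\big[(h^p+\Psi(h,g))^{1/p}\big]$ satisfies*
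$$
K\ge h_t,\qquad\int(K^p-h_t^p)\,d\mu\le a+\delta,\qquad\int\Psi(K,tAg_t)\,d\mu\le\frac58(2a+p'\delta).
$$

*Proof.* Apply Proposition 3 with $k=(h^p+\Psi(h,g))^{1/p}$, and note that $\|K\|_p^p\le\|k\|_p^p=\|h\|_p^p+a$. ∎

## 4. Small exponents

**Proposition 5.** *For $1<p\le4/3$,*
$$
\|G_2f\|_p\le2^{1/2}p'\|f\|_p,\qquad\|G_\infty f\|_p\le2^{7/2}p'\|f\|_p .
$$

*Proof.* By homogeneity, it suffices to bound the two norms by $2^{1/2}p'$ and $2^{7/2}p'$ when $\|f\|_p<1$. Choose $h>0$ with $|f|\le h$ and $\|h\|_p=1$.

We use two elementary facts. Hölder's inequality gives, for nonnegative functions,
$$
G^2\le QR^\alpha\quad\Longrightarrow\quad\|G\|_p^2\le\|Q\|_1\|R\|_p^\alpha. \tag{9}
$$
For nonincreasing $\varphi\ge0$, telescoping gives
$$
\int_0^\infty[\varphi(s/2)-\varphi(s)]\,\frac{ds}s\le\varphi(0)\log2\le\frac7{10}\varphi(0). \tag{10}
$$

*The square function.* Since $|f_{s/2}|\le h_{s/2}$, Proposition 3 applies to the triple $(h_{s/2},h_{s/2},f_{s/2})$ with time $s/2$. With $\varphi(s)=\Phi(h_s,f_s)$, it gives
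$$
\int\Psi(h_s,w(s))\,d\mu\le\frac52[\varphi(s/2)-\varphi(s)].
$$
As $\varphi(0)\le p'$, (10) shows that
$$
Q:=\int_0^\infty\Psi(h_s,w(s))\,\frac{ds}s\qquad\text{satisfies}\qquad\|Q\|_1\le\frac74p'. \tag{11}
$$
Clearly $(G_2f)^2\le Q\,(h^*)^\alpha$. By (9) and (4), $\|G_2f\|_p^2\le\frac74(p')^{1+\alpha}\le2(p')^2$.

*The maximal derivative.* Apply Corollary 4 to the pair $(h_{s/2},w(s/2))$ with time $s/2$, noting that $\frac s2AT_{s/2}w(s/2)=z(s)/4$. We obtain weights $K(s)\ge h_s$, continuous in $s$. Put
$$
\widetilde Q=\int_0^\infty\Psi(K(s),z(s))\,\frac{ds}s,\qquad R^p=(h^*)^p+\int_0^\infty\big(K(s)^p-h_s^p\big)\,\frac{ds}s .
$$
By (11) and (10), the quantities $a$ and $\delta$ of the corollary have $ds/s$ integrals at most $\frac74p'$ and $\frac7{10}$. Since $p'\ge4$,
$$
\|\widetilde Q\|_1\le16\cdot\frac58\Big(\frac72+\frac7{10}\Big)p'=42p',\qquad\|R\|_p^p\le(p')^p+\frac74p'+\frac7{10}\le3(p')^p .
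$$
The measure $t\,ds/s^2$ on $(t,\infty)$ is a probability measure dominated by $ds/s$. Hence $\int_t^\infty K(s)^p\,t\,ds/s^2\le R^p$. By (2), Cauchy–Schwarz and Jensen's inequality,
$$
|w(t)|^2\le\int_t^\infty\Psi(K(s),z(s))\,\frac{t\,ds}{s^2}\cdot\int_t^\infty K(s)^\alpha\,\frac{t\,ds}{s^2}\le\widetilde Q\,R^\alpha .
$$
Now (9) gives $\|G_\infty f\|_p^2\le42p'\cdot3p'<2^7(p')^2$. ∎

## 5. Large exponents

We keep $1<p\le4/3$ and $\alpha=2-p$, and estimate in $L^{p'}$, where $p'\ge4$.

**Proposition 6.** *For $1<p\le4/3$,*
$$
\|G_2f\|_{p'}\le2^{11/2}\sqrt{p'}\,\|f\|_{p'},\qquad\|G_\infty f\|_{p'}\le2^{7}\sqrt{p'}\,\|f\|_{p'} .
$$

*Proof.* Let $\|f\|_{p'}=1$. Fix $\tau>0$, and put $t_j=2^j\tau$ and $S_\tau=(\sum_{j\in\mathbb Z}|w(t_j)|^2)^{1/2}$. This sum is finite because $A$ is a nonnegative selfadjoint matrix. We shall prove
$$
\|S_\tau\|_{p'}\le44\sqrt{p'}. \tag{12}
$$

This implies both estimates. First, $(G_2f)^2=\int_1^2S_\tau^2\,d\tau/\tau$, so Minkowski's inequality in $L^{p'/2}$ and $44<2^{11/2}$ give the bound for $G_2$. Second, for $2^j\le t<2^{j+1}$ we have $|w(t)|\le2T_{t-2^j}|w(2^j)|\le2S_1^*$. So (4) and $2\cdot\frac43\cdot44<2^7$ give the bound for $G_\infty$.

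*Step 1: duality.* Let $d_j=f_{t_j}-f_{3t_j}$. Then
$$
t_jAT_{t_j}d_j=\tfrac12w(t_{j+1})-\tfrac14w(t_{j+2}).
$$
The triangle inequality in $\ell^2$ gives $S_\tau\le4(\sum_j|t_jAT_{t_j}d_j|^2)^{1/2}$.

Take finitely many test functions $\psi_m,\dots,\psi_n$ with $\sum_j|\psi_j|^2\le h^2$, where $h>0$ and $\|h\|_p=1$. Put $y_j=t_jAT_{t_j}\psi_j$. By duality and symmetry, (12) will follow from
$$
\sum_{j=m}^n\int\langle d_j,y_j\rangle\,d\mu\le11\sqrt{p'}. \tag{13}
$$

*Step 2: the functions $y_j$.* Apply Corollary 4 with time $s=t_{j-1}$ to the pair $(h_s,\sqrt{p'}\,T_s\psi_j)$. The factor $\sqrt{p'}$ is chosen to balance the two terms in $2a+p'\delta$. By monotonicity of $\int\Psi$ along the flow and by telescoping, the resulting quantities satisfy
$$
\sum_ja_j\le p'\sum_j\int\Psi(h,\psi_j)\,d\mu\le p',\qquad\sum_j\delta_j=\sum_j\big(\|h_{t_{j-1}}\|_p^p-\|h_{t_j}\|_p^p\big)\le1 .
$$
Since $sAT_s(\sqrt{p'}\,T_s\psi_j)=\frac12\sqrt{p'}\,y_j$, we obtain weights $K_j\ge h_{t_j}$ with
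$$
\sum_j\int(K_j^p-h_{t_j}^p)\,d\mu\le p'+1,\qquad\sum_j\int K_j^{-\alpha}|y_j|^2\,d\mu\le\frac4{p'}\cdot\frac58\cdot3p'=\frac{15}2. \tag{14}
$$

*Step 3: the functions $d_j$.* Put
$$
M_j=f_{t_j}(X_{t_j}),\qquad M^*=\max_{m\le j\le n+1}|M_j|,\qquad R_j=\max_{j\le i\le n}K_i(X_{t_i}),\qquad R_{n+1}=0 .
$$
Doob's inequality gives $\|M^*\|_{p'}\le p\le\frac43$. Moreover,
$$
R_m^p\le\max_jh_{t_j}(X_{t_j})^p+\sum_j(K_j^p-h_{t_j}^p)(X_{t_j}).
$$
By Doob's inequality and (14), $\mathbb ER_m^p\le(p')^p+p'+1\le\frac94(p')^p$. In particular $\|R_m\|_p^\alpha\le\frac94p'$.

By (3), $d_j(X_{t_j})=\mathbb E[M_j-M_{j+1}\mid X_{t_j}]$. The increments $M_j-M_{j+1}$ with $j\le i$ are conditionally orthogonal given $\mathcal F_{t_i}$. Also $R_i^\alpha-R_{i+1}^\alpha$ is nonnegative and $\mathcal F_{t_i}$-measurable. Jensen's inequality, summation by parts and Hölder's inequality therefore give
$$
\begin{aligned}
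\sum_j\int K_j^\alpha|d_j|^2\,d\mu&\le\sum_{j=m}^n\mathbb E\big[R_j^\alpha\,|M_j-M_{j+1}|^2\big]\\
&=\sum_{i=m}^n\mathbb E\big[(R_i^\alpha-R_{i+1}^\alpha)\,|M_m-M_{i+1}|^2\big]\\
&\le4\,\mathbb E\big[R_m^\alpha(M^*)^2\big]\le4\|R_m\|_p^\alpha\|M^*\|_{p'}^2\le16p'.
\end{aligned}
$$
By Cauchy–Schwarz and (14), the left side of (13) is at most $(16p'\cdot\frac{15}2)^{1/2}=\sqrt{120p'}<11\sqrt{p'}$. ∎

## 6. Proof of Theorem 1

By (2) and Cauchy–Schwarz, $(G_\infty f)^2\le\frac12\int_0^\infty|z(s)|^2\,ds/s$. Also
$$
\int_0^\infty s^2e^{-2s}\,\frac{ds}s=\frac14,\qquad\int_0^\infty s^4e^{-2s}\,\frac{ds}s=\frac38 .
$$
Diagonalizing $A$ therefore shows that both $G_2$ and $G_\infty$ have norm at most $\frac12$ on $L^2$.

Pointwise, $G_qf\le(G_2f)^{2/q}(G_\infty f)^{1-2/q}$. By Hölder's inequality and Propositions 5 and 6, the norm of $G_q$ on $L^r$ is at most
$$
2^{7/2-6/q}\,r'\quad(1<r\le\tfrac43),\qquad\tfrac12\quad(r=2),\qquad2^{7-3/q}\sqrt r\quad(4\le r<\infty).
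$$

Complexify $\mathcal H$ if necessary. Apply (B) to the linear map $f\mapsto w$, with $\mathcal X=\mathcal H$ and $\mathcal Y=L^q(dt/t;\mathcal H)$, between the exponents $2$ and $r$.

For $1<p<2$, take $r'=2p'>4$. Then $\theta=2-p$, and the norm on $L^p$ is at most
$$
(\tfrac12)^{1-\theta}\big(2^{7/2-6/q}\cdot2p'\big)^\theta=\tfrac12\big(2^{11/2-6/q}p'\big)^{2-p}.
$$
For $p>2$, take $r=2p>4$. Then $\theta=2-p'$, and the norm on $L^p$ is at most
$$
(\tfrac12)^{1-\theta}\big(2^{7-3/q}\sqrt{2p}\,\big)^\theta=\tfrac12\big(2^{17/2-3/q}\sqrt p\,\big)^{2-p'}.
$$
Thus $\|G_qf\|_p\le L_{p,q}\|f\|_p$ in every graph model. Lemma 2 extends this to every symmetric submarkovian semigroup. Applying it to $f-Ff$ completes the proof. ∎

## 7. Sharpness

This section is not needed for Theorem 1. It recovers the lower bounds of [1, Theorem 1.2], using Gaussians in place of the approximate eigenfunctions constructed there.

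Fix $p,q$, and let $\Lambda_d(\mathcal H)$ be the best constant in Theorem 1 for $e^{t\Delta}$ on $\mathbb R^d$, where $F=0$. Put
$$
\gamma_q=\|se^{-s}\|_{L^q(ds/s)} .
$$
Thus $\gamma_q=\Gamma(q)^{1/q}/q$ for finite $q$, and $\gamma_\infty=1/e$.

**Proposition 7.** *We have*
$$
\Lambda_1(\mathbb R)\ge\frac{p'}{100},\qquad\sup_d\Lambda_d(\mathbb C)\ge\gamma_q\,\frac p{2\sqrt{p-1}} .
$$
*Consequently $\sup_d\Lambda_d(\mathcal H)\ge\frac1{100}\max\{p',\sqrt p\}$ for every $\mathcal H\ne0$.*

*Proof.* For $\operatorname{Re}\zeta=1$ and $f(x)=e^{-\zeta|x|^2/4}$,
$$
e^{t\Delta}f(x)=(1+\zeta t)^{-d/2}\exp\Big(-\frac{\zeta|x|^2}{4(1+\zeta t)}\Big).
$$

First take $d=\zeta=1$. For $|x|\ge1$ and $x^2\le t\le3x^2$,
$$
|t\partial_te^{t\Delta}f(x)|=\frac t{1+t}\Big(\frac12-\frac{x^2}{4(1+t)}\Big)e^{t\Delta}f(x)\ge\frac12\cdot\frac14\cdot\frac3{8|x|}.
$$
Since $\log3>1$, we get $G_qf(x)\ge3/(64|x|)$ for $|x|\ge1$. Also $\|f\|_p^p\le4$, and $p'(p-1)^{1/p}=p^{1/p}(p')^{1/p'}\le2$. Hence
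$$
\Lambda_1(\mathbb R)\ge\tfrac3{128}(p-1)^{-1/p}\ge\tfrac3{256}\,p' .
$$

Next take $\zeta=1+i\sqrt{p-1}$, and substitute $t=2s/d$ and $\xi=|x|^2/(2d)$. Then $e^{t\Delta}f=f\cdot m_d(s,\xi)$, where
$$
m_d(s,\xi)=(1+2\zeta s/d)^{-d/2}\exp\Big(\frac{\zeta^2s\,\xi}{1+2\zeta s/d}\Big).
$$
Under the probability density $|f|^p/\|f\|_p^p$, the coordinates are independent centered Gaussians of variance $2/p$. Realize them for all $d$ on one probability space, and write $\xi_d$ for the value of $\xi$. The law of large numbers gives $\xi_d\to1/p$ almost surely. Therefore, almost surely and for every $s$,
$$
\partial_sm_d(s,\xi_d)\to-\lambda e^{-\lambda s},\qquad\lambda=\zeta-\zeta^2/p .
$$
Here $\operatorname{Re}\lambda=2(p-1)/p$ and $|\lambda|=\sqrt{p-1}$. Fatou's lemma gives
$$
\sup_d\Lambda_d(\mathbb C)\ge\liminf_{d\to\infty}\Big(\mathbb E\,\|s\,\partial_sm_d(s,\xi_d)\|_{L^q(ds/s)}^p\Big)^{1/p}\ge\gamma_q\frac{|\lambda|}{\operatorname{Re}\lambda}=\gamma_q\frac p{2\sqrt{p-1}} .
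$$

Finally, $\gamma_q\ge0.3$ because $se^{-s}\ge0.3$ on $[\frac12,\frac32]$. Splitting into real and imaginary parts gives $\Lambda_d(\mathcal H)\ge\Lambda_d(\mathbb R)\ge\frac12\Lambda_d(\mathbb C)$. The last assertion follows. ∎
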